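\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}


\title[Maps preserving one distance]{The Beckman--Quarles theorem for Riemannian manifolds and Aleksandrov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

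\subjclass[2020]{Primary 53C24; Secondary 53C20, 51K05, 46B04, 52C10}

\begin{abstract}
We prove that every self-map of a closed Riemannian manifold of dimension at least two which preserves one sufficiently small distance is an isometry. The map is not assumed to be continuous, injective or surjective. The threshold depends only on the dimension and on bounds for the curvature and the injectivity radius, and there is a version for complete manifolds. Mainkar and Schmidt conjectured that every distance below the convexity radius would do. We disprove this in every dimension $n\ge3$, both for closed manifolds and for Hadamard manifolds. We also show that Aleksandrov's conservative distance problem has a negative answer for some smooth strictly convex norm in every dimension $n\ge4$.
\end{abstract}

\maketitle

\section*{Introduction}

A map $f$ between metric spaces \emph{preserves the distance $r$} if $d(x,y)=r$ implies $d(f(x),f(y))=r$. It preserves $r$ \emph{in both directions} if the converse implication holds too. The following characterization of Euclidean motions was found in \cite{BQ}.

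\begin{theor}[Beckman, Quarles]\label{bq}
For $n\ge2$, every map of Euclidean $n$-space to itself which preserves some distance $r>0$ is an isometry.
\end{theor}

In variable curvature the basic result is due to Berestovski\u\i\ \cite{Ber} for $CAT(\kappa)$-spaces with $\kappa<0$, and to Andreev \cite{An1,An2} in general. It asks much more of the map.

\begin{theor}[Berestovski\u\i, Andreev]\label{ba}
Let $X$ be a $CAT(0)$-space which is locally compact, geodesically complete and connected at infinity. A bijection of $X$ which preserves some distance $r>0$ in both directions is an isometry.
\end{theor}

Mainkar and Schmidt \cite{MS} conjectured that Theorem \ref{bq} holds, with no further assumption on the map, in every complete Riemannian manifold $X$ of dimension at least two, provided that $r$ is small enough. Their precise condition is that $r$ be less than the convexity radius $\conv X$. Our main result is that Theorem \ref{bq} does hold for small $r$ in every manifold of bounded geometry.

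\begin{Th}\label{main}
For every $n\ge2$ there is $\eps_n>0$ with the following property. Let $r>0$, and let $X$ and $Y$ be complete connected Riemannian $n$-manifolds whose sectional curvatures and injectivity radii satisfy
\[
|\sec|\le(\eps_n/r)^2,\qquad \inj\ge r/\eps_n .
\]
Then for an arbitrary map $f\colon X\to Y$ the following statements are equivalent:
\begin{enumerate}
\item $f$ preserves the distance $r$;
\item $f$ is a Riemannian covering.
\end{enumerate}
\end{Th}

A Riemannian covering of a manifold by itself has one sheet if the manifold has finite volume or is simply connected. Hence we obtain

\begin{Cor}\label{cor}
Let $X$ be a closed connected Riemannian manifold, or a Hadamard manifold of bounded curvature, with $\dim X\ge2$. There is $r_0>0$ such that every map $X\to X$ preserving some distance $r\in(0,r_0]$ is an isometry of $X$ onto itself.
\end{Cor}

The convexity radius, however, is not the right threshold. Call a set \emph{equilateral} if any two of its points are at distance $1$.

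\begin{Th}\label{counter}
Let $n\ge3$. Each of the following classes contains a smooth Riemannian $n$-manifold $X$ which admits a map $X\to X$ preserving the distance $1$ and having as its image an equilateral set of $3n+1$ points:
\begin{enumerate}
\item Hadamard manifolds of negative curvature, for which $\conv X=\infty$;
\item metrics with $\conv X\ge R$ on any given closed connected $n$-manifold, for any given $R$.
\end{enumerate}
\end{Th}

So the conjecture of \cite{MS} is false in these classes, and the curvature bound cannot be removed from Theorem \ref{main}. Also, Theorem \ref{ba} does not extend to arbitrary maps even for smooth manifolds. The same phenomenon occurs in normed spaces.

\begin{Th}\label{norm}
For every $n\ge4$ there is a norm on $\R^n$, whose unit sphere is smooth and has positive curvature, and a map $\R^n\to\R^n$ which preserves the distance $1$ in this norm and has as its image an equilateral set of $2n+1$ points.
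\end{Th}

\begin{remark}
Coverings are unavoidable in Theorem \ref{main} even when $X=Y$. Let $a,b$ freely generate a subgroup of the fundamental group of a closed hyperbolic surface, and let $\Gamma$ be generated by the elements $a^kba^{-k}$, $k\ge0$. Since $a\Gamma a^{-1}\subsetneq\Gamma$, the isometry $a$ induces a non-injective Riemannian covering of $\mathbb H^2/\Gamma$ by itself. It preserves all small distances.
\end{remark}

\begin{remark}
We do not know whether every distance below the convexity radius works for closed or simply connected surfaces, nor whether Theorem \ref{norm} holds for $n=3$. The maps in Theorems \ref{counter} and \ref{norm} come from Tychonoff's theorem, and we do not claim that they are measurable.
\end{remark}

All these questions belong to the problem of A.~D.~Aleksandrov \cite{Al}, who asked in which spaces a single preserved distance forces a map to be an isometry. Theorem \ref{bq} was extended to hyperbolic spaces by Kuzminykh \cite{Ku} and, for small $r$, to round spheres by Everling \cite{Ev}. The cases of the conjecture proved in \cite{MS} concern surjective or continuous maps which preserve distances in both directions. They require in addition two incommensurable preserved distances, or a two-point homogeneous space, or a periodic geodesic flow. Andreev \cite{An3} extended Theorem \ref{ba} to Busemann spaces, which include the finite-dimensional strictly convex normed spaces. For arbitrary maps, Geh\'er \cite{Ge} solved the problem affirmatively in all strictly convex normed planes. The only finite-dimensional normed counterexamples recorded in \cite{Ge} have a parallelepiped as unit ball.

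Several ingredients of our proofs are known. The spindle of two bipyramids in Subsection \ref{chains} comes from the classical proofs of Theorem \ref{bq}, and the iteration in Subsection \ref{diff} is that of Hyers \cite{Hy}. Our zigzags play a role similar to that of the scissors of \cite{An1}. Mapping a space to an equilateral set by means of a colouring is a standard trick when the target has larger dimension; see \cite[Example 3]{MS}. The sparseness of unit distances for typical norms was discovered by Matou\v sek \cite{Ma} and by Alon, Buci\'c and Sauermann \cite{ABS}, and Subsection \ref{generic} adapts this idea to Riemannian metrics. Alon, Buci\'c and Davies \cite{ABD} proved the sharp bound $2n$ for the chromatic number of a typical norm on $\R^n$, using a matrix form of the lonely runner conjecture. Theorem \ref{norm} rests on a version of their colouring theorem relative to a prescribed equilateral set. Lemma \ref{runner} is a matrix statement of their type, with shifts; we include a proof and claim no priority for it.

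The paper has four sections. Section 1 collects comparison estimates and a transversality lemma. Section 2 proves Theorem \ref{main}. The overdetermined configurations of the Euclidean proof do not exist in variable curvature. We use only configurations which survive perturbation, and show in turn that $f$ is close to an isometry, H\"older continuous, differentiable, and isometric. Sections 3 and 4 prove Theorems \ref{counter} and \ref{norm}.

\section{Preliminaries}

\subsection{Nearly flat manifolds}

Riemannian manifolds are smooth, connected and without boundary. After rescaling we may take $r=1$. Fix $n\ge2$. For $0<\eps\le1/100$, let $\M(\eps)$ be the class of complete Riemannian $n$-manifolds with $|\sec|\le\eps^2$ and $\inj\ge1/\eps$. In Sections 1 and 2, the constants implied by $O(\cdot)$ depend only on $n$.

Let $x\in X\in\M(\eps)$. For $a,b\in T_xX$ put $d_x(a,b)=d(\exp_xa,\exp_xb)$. We use two consequences of the Rauch and Hessian comparison theorems.

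\begin{itemize}
\item[(R1)] For distinct $a,b$ with $|a|,|b|\le1/(10\eps)$, the ratio $d_x(a,b)/|a-b|$ lies in $[1/2,2]$. On a ball of fixed radius it tends to $1$ as $\eps\to0$, uniformly in $X,x,a,b$.
\item[(R2)] If $1/2\le|z|\le2$ and $|b|,|b'|\le t\le1/4$, then
\[
d_x(b,z)-d_x(b',z)=-\langle b-b',z/|z|\rangle+O(t\,|b-b'|).
\]
\end{itemize}

To see (R2), note that the distance from $\exp_xz$ has bounded Hessian on the ball $B(x,1/4)$, and that the differential of $\exp_x$ at $a$ differs from radial parallel transport by $O(|a|^2)$. So the Euclidean gradient of $a\mapsto d_x(a,z)$ is $-z/|z|+O(|a|)$. Now integrate along the segment from $b'$ to $b$.

\subsection{Common neighbours}

\begin{Le}\label{neighbour}
There is $t_*=t_*(n)>0$ with the following property. Let $x\in X\in\M(\eps)$, let $b,b'\in T_xX$ be distinct with $|b|,|b'|\le t\le t_*$, and let $p\perp b-b'$ be a unit vector. Then there is $z=p+O(t)$ with $d_x(b,z)=d_x(b',z)=1$.
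\end{Le}

\begin{proof}
Put $e=(b-b')/|b-b'|$ and consider
\[
z=\rho\,(p\cos\tau+e\sin\tau),\qquad |\rho-1|\le t,\quad|\tau|\le Ct .
\]
By the triangle inequality, $d_x(b,z)-1$ is nonpositive for $\rho=1-t$ and nonnegative for $\rho=1+t$. By (R2),
\[
d_x(b,z)-d_x(b',z)=-|b-b'|\,(\sin\tau+O(t)).
\]
If $C$ is a large constant and $t$ is small, this has opposite signs on the sides $\tau=\pm Ct$. By the Poincar\'e--Miranda theorem the two functions have a common zero.
\end{proof}

\begin{Le}\label{coarse}
Let $X,Y\in\M(\eps)$ and let $f\colon X\to Y$ preserve the distance $1$. If $k\ge2$ is an integer and $d(x,y)\le k$, then $d(f(x),f(y))\le k$.
\end{Le}

\begin{proof}
Let $d(x,y)\le2$. A geodesic through $x$ and $y$ meets the unit sphere about $x$ in a point at distance at most $1$ from $y$, and in a point at distance at least $1$ from $y$. The sphere is connected, so it contains a point at distance exactly $1$ from $y$. This settles the case $k=2$. In general, take unit steps from $x$ towards $y$ until the remaining distance is at most $2$.
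\end{proof}

For such a map $f$ and $x\in X$ we can therefore define
\[
F_x(a)=\exp_{f(x)}^{-1}f(\exp_xa),\qquad a\in T_xX,\quad|a|\le1/(2\eps).
\]
Then $|F_x(a)|=d(f(x),f(\exp_xa))$, and $d_x(a,b)=1$ implies $d_{f(x)}(F_x(a),F_x(b))=1$.

\subsection{Transversality}

Let $\U$ be the open unit ball of $\ell^1$. The next lemma is used only in Sections 3 and 4.

\begin{Le}\label{sard}
Let $\Phi\colon\U\to\R^l$ be smooth, with $\Phi(0)=0$. Suppose we are given countably many smooth maps $\Psi\colon\Omega\to\R^s$, where $\Omega$ is open in $\U\times Z$ and $Z$ is a manifold with $\dim Z<s$. Here $s$, $Z$ and $\Omega$ may depend on $\Psi$. Then there is $t\in\Phi^{-1}(0)$ such that none of the maps $\Psi$ has a zero $(t,z)$ at which the partial differential $\partial_t(\Phi,\Psi)$ is surjective.
\end{Le}

\begin{proof}
The set $\U_0=\Phi^{-1}(0)$ is a nonempty Baire space. Its open subset $\U_1$ where $d\Phi$ is surjective is a Banach manifold. For each $\Psi$, the zeros in question form a submanifold of codimension $s$ in $\U_1\times Z$. Its projection to $\U_1$ is a Fredholm map of index $\dim Z-s<0$, so every point of the image is a critical value. By the Sard--Smale theorem \cite{Sm}, the critical values of a smooth Fredholm map between second countable Banach manifolds form a meagre set. Choose $t\in\U_0$ outside these countably many meagre sets.
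\end{proof}

\section{Small distances}

In this section $X,Y\in\M(\eps)$, and $f\colon X\to Y$ preserves the distance $1$.

\subsection{Chains of simplices}\label{chains}

\begin{definition}
The map $f$ is \emph{$\delta$-rigid} if for every $x\in X$ there is a linear isometry $A_x\colon T_xX\to T_{f(x)}Y$ such that $|F_x(a)-A_xa|\le\delta$ whenever $|a|\le2$.
\end{definition}

\begin{Prop}\label{approx}
For every $\delta>0$ there is $\eps(n,\delta)>0$ such that $f$ is $\delta$-rigid whenever $\eps\le\eps(n,\delta)$.
\end{Prop}

\begin{proof}
Otherwise there are $\eps_j\to0$, maps $f_j\colon X_j\to Y_j$ between members of $\M(\eps_j)$ preserving the distance $1$, and points $x_j$ at which no suitable linear isometry exists. Identify the tangent spaces at $x_j$ and $f_j(x_j)$ with $\R^n$, and write $F_j$ for $F_{x_j}$. Fix a nonprincipal ultrafilter on the indices. Limits in $j$ and the words ``almost all'' refer to it.

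Let $\mathbf X$ be the set of bounded sequences $a=(a_j)$ in $\R^n$. Put
\[
\pi a=\lim a_j,\qquad Fa=\lim F_j(a_j).
\]
The second limit exists by Lemma \ref{coarse}. Call $a$ and $b$ \emph{adjacent} if $d_{x_j}(a_j,b_j)=1$ for almost all $j$. By (R1) and Lemma \ref{coarse}, adjacent elements satisfy $|\pi a-\pi b|=|Fa-Fb|=1$, and for all $a,b\in\mathbf X$
\begin{equation}\label{integer}
|\pi a-\pi b|<k\ \Longrightarrow\ |Fa-Fb|\le k\qquad(k=2,3,\dots).
\end{equation}
We shall prove that $F=A\pi$ for an isometry $A$ of $\R^n$. The zero sequence then shows that $A$ is linear. This is a contradiction, since we can choose $|a_j|\le2$ with $|F_j(a_j)-Aa_j|>\delta$ for all $j$.

\emph{Step 1: lifting.} Consider a finite graph drawn in $\R^n$ with edges of length $1$. Suppose that some vertices are given together with lifts under $\pi$, and call the other vertices new. Suppose also that the map sending the positions of the new vertices to the list of edge lengths has surjective differential. Then the new vertices can be lifted so that every edge joins adjacent elements.

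Indeed, restrict this map to a small ball about the given position in an affine subspace on which the differential is bijective. The corresponding maps for the distances $d_{x_j}$ converge to it uniformly. By a degree argument they take the value $(1,\dots,1)$, for almost all $j$, at points which converge to the centre of the ball.

The surjectivity condition holds if the new vertices can be added one at a time, each joined to vertices already present by linearly independent edges.

\emph{Step 2: reflections.} A \emph{simplex} is a set $\Delta$ of $n+1$ pairwise adjacent elements of $\mathbf X$. Simplices exist by Step 1. Both $\pi\Delta$ and $F\Delta$ are vertex sets of regular unit simplices. So there is a unique isometry $A_\Delta$ with $F=A_\Delta\pi$ on $\Delta$.

Let $a\in\Delta$. By Step 1, the reflection of $\pi a$ in the opposite facet has a lift $b$ such that $\Delta'=(\Delta\setminus\{a\})\cup\{b\}$ is a simplex. We claim that $A_{\Delta'}=A_\Delta$. The point $Fb$ is either $Fa$ or its reflection in the opposite facet of $F\Delta$, so we must exclude $Fb=Fa$.

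The apices of the bipyramid $\pi(\Delta\cup\Delta')$ are at distance $s=\sqrt{2+2/n}>1$. Rotate a copy of it about $\pi a$ until its other apex is at distance $1$ from $\pi b$. Consider the graph formed by this copy and the edge joining that apex to $\pi b$, with the lifts $a$ and $b$ given. The lengths of the edges of the copy have independent differentials, by the last remark in Step 1. A further rotation about $\pi a$ preserves these lengths and changes the length of the additional edge at a nonzero rate, because a triangle with sides $s,s,1$ is nondegenerate. So the graph lifts. The lift $b'$ of the new apex satisfies $|Fb'-Fa|\in\{0,s\}$ and $|Fb'-Fb|=1$. Hence $Fb\ne Fa$.

\emph{Step 3: an orbit.} Fix a simplex $\Delta$. Replacing $F$ by $A_\Delta^{-1}F$, assume that $A_\Delta$ is the identity. Let $\Gamma$ be the group generated by the reflections in the facets of $\pi\Delta$. By Step 2, the set
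\[
D=\{\pi b\mid b\in\mathbf X,\ Fb=\pi b\}
\]
contains $\Gamma(\pi\Delta)$. For $n=2$ the latter is a triangular lattice.

For $n\ge3$ it is dense in $\R^n$. Indeed, the dihedral angle $\arccos(1/n)$ is incommensurable with a right angle \cite[Corollary 3.12]{Ni}. So the closure $\overline\Gamma$ contains all rotations about each face of codimension two. If $\nu_1,\dots,\nu_n$ are the normals of the facets through a vertex, then the generators $\nu_i\wedge\nu_k$ of these rotations span $\mathfrak{so}(n)$. Thus $\overline\Gamma$ contains all rotations about each vertex. It therefore contains a nonzero translation, and hence all translations.

\emph{Step 4: the other points.} Let $a\in\mathbf X$. Move the origin to $\pi a$ and put $w=Fa$. We must show that $w=0$. By \eqref{integer},
\begin{equation}\label{balls}
z\in D,\ |z|<k\ \Longrightarrow\ |z-w|\le k\qquad(k=2,3,\dots).
\end{equation}
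If $n\ge3$, take $k=2$ and use the density of $D$.

If $n=2$, fix a point $z_0$ of the lattice. Let $u$ be one of its six unit translation vectors, and let $v\perp u$ be a translation vector of length $\sqrt3$. For integers $N\to\infty$ and $0\le l\le\sqrt N$,
\[
|z_0+Nu+lv|=N+\langle z_0,u\rangle+\frac{3l^2}{2N}+o(1).
\]
For fixed $N$ these numbers fill an interval of length $3/2+o(1)$ with gaps $o(1)$. So there are $z_N\in D$ and integers $k_N\to\infty$ with $|z_N|<k_N\le|z_N|+o(1)$ and $z_N/|z_N|\to u$. Since $|z_N-w|-|z_N|\to-\langle w,u\rangle$, condition \eqref{balls} gives $\langle w,u\rangle\ge0$. This holds for all six vectors $u$, so $w=0$.
\end{proof}

\subsection{H\"older continuity}

In this subsection and the next, $f$ is $\delta$-rigid. When $x$ is fixed, we identify $T_xX$ with $T_{f(x)}Y$ by $A_x$ and write $F=F_x$. Thus $F(0)=0$, and $|F(a)-a|\le\delta$ for $|a|\le2$.

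\begin{Le}\label{four}
There is $\eta=\eta(n)>0$ with the following property. Let $a,c\in\R^n$ be orthogonal vectors of the same nonzero length, and let $G\colon\{0,a,2a,c\}\to\R^n$ satisfy $G(0)=0$. Suppose that
\[
|\langle G(b)-G(b'),p\rangle|\le\eta\,|G(b)-G(b')|
\]
for any two of the four points $b,b'$ and every unit vector $p\perp b-b'$. Then $|G(a)|\le2^{-3/4}|G(2a)|$.
\end{Le}

\begin{proof}
We may normalize so that $a=e_1$, $c=e_2$ and $\max|G|=1$. Counterexamples with $\eta\to0$ would subconverge to a map $G\ne0$ such that $|G(a)|\ge2^{-3/4}|G(2a)|$ and each $G(b)-G(b')$ is a multiple of $b-b'$. If $G(c)=\mu c$, the triangles $0,c,a$ and $0,c,2a$ give $G(a)=\mu a$ and $G(2a)=2\mu a$. This is impossible, since $\mu\neq0$ and $1/2<2^{-3/4}$.
\end{proof}

\begin{Prop}\label{holder}
There is $\delta_0=\delta_0(n)>0$ such that, if $\delta\le\delta_0$, then
\[
d(f(x),f(y))\le4\,d(x,y)^{3/4}\qquad\text{whenever }d(x,y)\le1 .
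\]
\end{Prop}

\begin{proof}
Fix $x$. Let $b\ne b'$ satisfy $|b|,|b'|\le\delta_0$, and let $p\perp b-b'$ be a unit vector. Take the common neighbour $z=p+O(\delta_0)$ given by Lemma \ref{neighbour}. Then $F(z)=p+O(\delta_0)$. The vectors $F(b)$ and $F(b')$ have norm at most $2\delta_0$, and both are at $d_{f(x)}$-distance $1$ from $F(z)$. So (R2), applied in $Y$, gives
\[
\langle F(b)-F(b'),p\rangle=O(\delta_0\,|F(b)-F(b')|).
\]
For small $\delta_0$, Lemma \ref{four} now shows that $|F(a)|\le2^{-3/4}|F(2a)|$ whenever $|2a|\le\delta_0$.

Given $0<|a|\le\delta_0$, choose $k\ge0$ with $\delta_0/2<2^k|a|\le\delta_0$. Then
\[
|F(a)|\le2^{-3k/4}\cdot2\delta_0\le2\delta_0\,(2|a|/\delta_0)^{3/4}\le4|a|^{3/4}.
\]
For $\delta_0\le|a|\le1$ we have $|F(a)|\le2|a|$.
\end{proof}

\subsection{Differentiability}\label{diff}

\begin{Prop}\label{c1}
If $\delta$ is small enough in terms of $n$, then $f$ is of class $C^1$, and all singular values of its differential lie in $[0.99,1.01]$.
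\end{Prop}

\begin{proof}
Assume $\delta\le\delta_0$ and $\delta\le\frac12\sin(\pi/16)$. Fix $x$. Below, $t>0$ is small in terms of $n$. Neither this restriction nor the implied constants depend on $\delta$.

We repeat the previous argument with the H\"older estimate in hand. Let $b\ne b'$ satisfy $|b|,|b'|\le t$, let $p\perp b-b'$ be a unit vector, and let $z=p+O(t)$ be a common neighbour. By Proposition \ref{holder} and (R1), the vectors $F(b)$, $F(b')$ and $F(z)-F(p)$ are $O(t^{3/4})$. Also $|F(p)|=1$. Hence (R2) in $Y$ gives
\begin{equation}\label{web}
\langle F(b)-F(b'),F(p)\rangle=O(t^{3/2}).
\end{equation}

We deduce that
\begin{equation}\label{additive}
F(a+b)-F(a)-F(b)=O(t^{3/2})\qquad(|a|,|b|\le t).
\end{equation}
Denote the left side by $D$. It vanishes if $a=0$ or $b=0$. Suppose first that the lines $\R a$ and $\R b$ make an angle of at least $\pi/8$. Writing $D=(F(a+b)-F(b))-(F(a)-F(0))$, we see from \eqref{web} that $\langle D,F(p)\rangle=O(t^{3/2})$ for unit vectors $p\perp a$. The same holds for unit vectors $p\perp b$. One of the two lines is at distance at least $|D|\sin(\pi/16)$ from $D$. So for one of these vectors $p$,
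\[
|D|\sin(\pi/16)\le|\langle D,p\rangle|\le\delta|D|+O(t^{3/2}),
\]
and $D=O(t^{3/2})$.

For arbitrary nonzero $a,b$, work in a plane containing them. Choose $c$ with $|c|=100t$ whose line makes an angle of at least $\pi/6$ with the line of each nonzero vector among $a,b,a+b$. The case already treated, with $101t$ in place of $t$, applies to the pairs $(a+b,c)$, $(a+c,b)$ and $(a,c)$. Up to $O(t^{3/2})$, the vector $F(a+b+c)$ thus equals both $F(a+b)+F(c)$ and $F(a)+F(c)+F(b)$. This proves \eqref{additive}.

In particular $F(2a)-2F(a)=O(|a|^{3/2})$ for small $a$. Summing a geometric series, we see that $L_xa=\lim_k2^kF(2^{-k}a)$ exists for all $a$, and that
\begin{equation}\label{taylor}
F(a)=L_xa+O(|a|^{3/2})\qquad(|a|\le t_1),
\end{equation}
where $t_1=t_1(n)>0$. By \eqref{additive} the map $L_x$ is additive. It is bounded near $0$, so it is linear. Thus $f$ is differentiable at $x$, with differential $L_x$.

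The estimate \eqref{taylor} is uniform in $x$. So in local coordinates the difference quotients of $f$, which are continuous, converge locally uniformly, and $f$ is $C^1$. Finally, \eqref{taylor} on the sphere $|a|=t$ gives $\|L_x-A_x\|\le\delta/t+O(t^{1/2})$. Choosing first $t$ and then $\delta$, we make this at most $0.01$.
\end{proof}

\subsection{Zigzags}

The next lemma says that a bounded quadratic form which is invariant under the time-one map of the geodesic flow is nearly invariant at intermediate times.

\begin{Le}\label{zigzag}
Let $X\in\M(\eps)$, with $\eps$ small enough in terms of $n$. Let $E$ be a field of symmetric endomorphisms of $TX$ with $\|E\|\le M$ everywhere, and put $Q(v)=\langle Ev,v\rangle$. Suppose that $Q(\gamma'(1))=Q(\gamma'(0))$ for every unit speed geodesic $\gamma$. Then every such geodesic satisfies
\[
|Q(\gamma'(s))-Q(\gamma'(0))|\le M/4\qquad(0\le s\le1).
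\]
\end{Le}

\begin{proof}
Let $R$ be a large integer, put $N=R^2$, and assume $N\eps\le1/100$. Let $x=\gamma(0)$ and $e_1=\gamma'(0)$, and choose a unit vector $e_2\perp e_1$. Put
\[
a_0=0,\qquad a_2=Re_2,\qquad a_4=se_1 .
\]
After all distances are divided by $N$, the manifold $X$ belongs to $\M(N\eps)$. Apply Lemma \ref{neighbour} there, with $t=1/R$, to the pairs $a_0,a_2$ and $a_2,a_4$. In both cases we may take $p=e_1+O(1/R)$. In the original scale we obtain vectors $a_1$ and $a_3$, both of the form $Ne_1+O(R)$, with $d_x(a_i,a_{i+1})=N$ for $0\le i\le3$.

Put $y_i=\exp_xa_i$ for $0\le i\le 4$, and $y_{-1}=\gamma(N)$, $y_5=\gamma(s+N)$. All six sides of the broken geodesic $y_{-1}y_0\dots y_5$ have length $N$. By (R1) at $x$, we have $d(y_{i-1},y_{i+1})=O(R)$ for $0\le i\le4$. By (R1) at $y_i$, the two unit vectors at $y_i$ which point along the adjacent sides differ by $O(R/N)=O(1/R)$. So the values of $Q$ on them differ by $O(M/R)$.

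The function $Q$ is even and $N$ is an integer. Hence $Q$ takes the same value on the unit tangent vectors at the two ends of each side. Passing the five corners, we get $Q(\gamma'(s))-Q(\gamma'(0))=O(M/R)$. It remains to choose $R$ large in terms of $n$.
\end{proof}

\subsection{Recovery of the metric}

\begin{proof}[Proof of Theorem \ref{main}]
A Riemannian covering preserves every distance less than $\inj Y$. So (2) implies (1).

Assume (1), with $r=1$. For small $\eps=\eps_n$, Propositions \ref{approx} and \ref{c1} show that $f$ is a $C^1$ local diffeomorphism whose singular values lie in $[0.99,1.01]$. Since $X$ is complete, smooth paths lift, and $f$ is a covering. Let $X'$ be the space $X$ with the smooth structure and the Riemannian metric pulled back from $Y$. Then $X'\in\M(\eps)$, and the identity is a $C^1$ diffeomorphism $g\colon X\to X'$. We have to show that its differential is isometric.

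If $d(x,y)=1$, then $d(gx,gy)\le1.01<\inj Y$, so $d(gx,gy)=d(f(x),f(y))=1$. Thus $g$ embeds the unit sphere about $x$ in the unit sphere about $gx$. Both are connected closed $(n-1)$-manifolds, so the embedding is onto. Hence $g^{-1}$ also preserves the distance $1$.

Let $L_x$ be the differential of $g$ at $x$, and put $K_x=(L_x^*L_x)^{-1}$. Let $1+M$ be the supremum of all eigenvalues of all $K_x$. Define $M'$ in the same way for $g^{-1}$, whose eigenvalues are the reciprocals. Then $M,M'\le0.03$. Exchanging $g$ and $g^{-1}$ if necessary, assume $M\ge M'$. All eigenvalues of $K_x$ now lie in $[(1+M)^{-1},1+M]$. So $M\ge0$, and $E=K-I$ satisfies $\|E\|\le M$.

We check that Lemma \ref{zigzag} applies to $E$. Let $d(x,y)=1$. Let $p,q$ be the initial and final unit tangent vectors of the segment from $x$ to $y$, and let $p',q'$ be those of the segment from $gx$ to $gy$. The function $d(g\,\cdot,g\,\cdot)$ is constant on the hypersurface $\{d=1\}\subset X\times X$. So its differential at $(x,y)$ is proportional to that of $d$. By the first variation formula,
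\[
L_x^*p'=\lambda p,\qquad L_y^*q'=\lambda q
\]
with the same $\lambda\ne0$. Therefore
\[
\langle K_xp,p\rangle=|(L_x^*)^{-1}p|^2=\lambda^{-2}=\langle K_yq,q\rangle,
\]
as required.

Suppose that $M>0$. Choose a unit speed geodesic $\gamma$ with $Q(\gamma'(0))\ge3M/4$. By Lemma \ref{zigzag}, $Q(\gamma'(s))\ge M/2$ for $0\le s\le1$. Since $K^{-1}=I-E+E^2K^{-1}$, we obtain
\[
|(g\circ\gamma)'(s)|^2=\langle K^{-1}\gamma'(s),\gamma'(s)\rangle\le1-M/2+2M^2<1 .
\]
So $d(g\gamma(0),g\gamma(1))<1$, a contradiction. Hence $M=0$, and the differential of $f$ is isometric everywhere. Thus $f$ locally preserves all distances, and it is smooth by the Myers--Steenrod theorem.
\end{proof}

\section{Large distances}

We first construct manifolds with arbitrarily large equilateral sets. Then we perturb the metric, keeping such a set, so that the other pairs at distance $1$ form a sparse graph.

We use the following standard formula. For a plane with $g$-orthonormal basis $e_1,e_2$, the sectional curvatures $K$ of $g$ and $\widetilde K$ of $e^{2u}g$ satisfy
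\begin{equation}\label{conformal}
e^{2u}\widetilde K=K-\sum_{i=1}^2\Hess u(e_i,e_i)+\sum_{i=1}^2(e_iu)^2-|\nabla u|^2 .
\end{equation}
So if $g$ is a Hadamard metric and $u\ge0$ is smooth and convex, then $e^{2u}g$ is a Hadamard metric. Its curvature is negative if $\Hess u>0$.

\subsection{Pages}

\begin{Le}\label{page}
Let $\varphi\colon[0,L]\to[1,\infty)$ be smooth, with $|\varphi'|\le1/2$ and $(\varphi^2)''>2$. Let $h=L/N<1$, where $N$ is a positive integer. There are a $CAT(0)$-surface $P$, homeomorphic to a closed half-plane, and a point $x\in P$ such that:
\begin{enumerate}
\item the boundary of $P$ is a geodesic line $\ell\colon\R\to P$;
\item $P$ is flat except at finitely many cone points, which have angles greater than $2\pi$ and lie at distance at least $h$ from each other and from $\ell$;
\item $|d(x,\ell(t))-\varphi(t)|\le2h$ for $0\le t\le L$.
\end{enumerate}
\end{Le}

\begin{proof}
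Put $\varphi_k=\varphi(kh)$. Take Euclidean triangles with base $h$ and sides $\varphi_{k-1},\varphi_k$, for $1\le k\le N$, and glue them in order into a fan with apex $x$. The two base angles $\alpha,\beta$ adjacent to an inner side $\varphi_k$ satisfy
\[
\cos\alpha+\cos\beta=\frac{2h^2+2\varphi_k^2-\varphi_{k-1}^2-\varphi_{k+1}^2}{2h\varphi_k}<0 .
\]
So $\alpha+\beta>\pi$. Attach the base of the fan to the strip $\R\times[0,h]$ along $[0,L]\times\{h\}$. The upper boundary of the resulting surface consists of two broken rays issuing from $x$. Glue to them, by arclength, the two sides of an infinite flat sector of angle $2\pi$. This is $P$, with $\ell(t)=(t,0)$.

The cone points are $x$ and the points $(kh,h)$, $0\le k\le N$. All have angles greater than $2\pi$. Thus $P$ is complete, simply connected and locally $CAT(0)$. So it is $CAT(0)$, and its local geodesics are shortest paths \cite[Chapters II.1 and II.4]{BH}. This gives (1) and (2), and shows that the distance from $x$ to $(kh,h)$ is $\varphi_k$. Now (3) follows from the triangle inequality.
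\end{proof}

\subsection{Existence of equilateral sets}

\begin{Prop}\label{equilateral}
For all $n\ge3$ and $m\ge3$ there is a Hadamard $n$-manifold of negative curvature which contains an equilateral set of $m$ points.
\end{Prop}

\begin{proof}
\emph{Step 1: convex functions.} Let $L=3m+3$. For $1\le j\le m$ choose a smooth function $\psi_j$ on $[0,L]$ with $\psi_j''>0$ and
\[
\psi_j(t)=e^{-t}\ \ (t\le3j-2),\qquad\psi_j(3j)=-e^{-3j},\qquad\psi_j'(3j)=e^{-3j}.
\]
This is possible because the slope of the chord over $[3j-2,3j]$ lies strictly between the prescribed derivatives at its ends. For $i<j$, the function $\psi_i+\psi_j$ and its derivative vanish at $3i$.

Let $b_i$ be a smooth function supported in $(3i-1,3i+1)$ and equal to $1$ near $3i$. For $\theta=(\theta_{ij})_{i<j}$ in the cube $|\theta_{ij}|\le\eta$, put
\[
\varphi_j=A+\lambda\Big(\psi_j+\sum_{i<j}\theta_{ij}b_i\Big).
\]
Choose $\eta>0$ so small that the bracket has positive second derivative for all $\theta$. Then choose $\lambda>0$ small and $A$ large, so that all $\varphi_j$ satisfy the hypotheses of Lemma \ref{page}. For $i<j$, the strictly convex function $\varphi_i+\varphi_j$ attains its minimum $2A+\lambda\theta_{ij}$ at $3i$.

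\emph{Step 2: a book.} Fix a small $h=L/N<\lambda\eta/6$. Let $(P_j,x_j)$ be the surfaces which Lemma \ref{page} gives for the functions $\varphi_j$. Glue them all along $\ell$. In the resulting book,
\[
d(x_i,x_j)=\min_{t\in\R}\big(d(x_i,\ell(t))+d(x_j,\ell(t))\big).
\]
The function on the right is convex, and on $[0,L]$ it is within $4h$ of $\varphi_i+\varphi_j$. If $h$ is small enough, independently of $\theta$, it is smaller at $3i$ than at $0$ and $L$. So its minimum is attained in $[0,L]$, and
\begin{equation}\label{almost}
|d(x_i,x_j)-2A-\lambda\theta_{ij}|\le4h\qquad(i<j).
\end{equation}

\emph{Step 3: a manifold.} Take the half-spaces $P_j\times\R$, with $j$ read modulo $m$. For $s\ge0$, identify $(\ell(t),s)\in P_j\times\R$ with $(\ell(t),-s)\in P_{j+1}\times\R$. The result is homeomorphic to $\R^3$. Forgetting $s$ is a $1$-Lipschitz retraction onto the book, so the book is isometrically embedded.

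This space is flat outside the line $\ell$, around which the angle is $m\pi$, and the lines $\{v\}\times\R$ over the cone points $v$. The $(h/3)$-neighbourhoods of these lines are disjoint. Each is the product of $\R$ and a disc with metric $e^{2\beta\log|\zeta|}|d\zeta|^2$, where $\beta>0$. Replace $\log|\zeta|$ by its convolution with a radial mollifier supported in $|\zeta|\le\sigma$. The new function is smooth and subharmonic, is at least $\log|\zeta|$, and equals $\log|\zeta|$ for $|\zeta|\ge\sigma$. For small $\sigma$ we obtain a smooth Hadamard $3$-manifold.

The smoothing does not decrease distances. The shortest path from $x_i$ to $x_j$ in the book meets each modified tube in a connected set. Rerouting it there adds at most the diameter of the modified disc, which tends to $0$ with $\sigma$. So we can fix $\sigma$, independently of $\theta$, such that each $d(x_i,x_j)$ changes by at most $h$.

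Now take the product with $\R^{n-3}$, and multiply the metric by $e^{2u}$ with $u=\kappa\,d(x_1,\cdot)^2$ and $\kappa>0$. By \eqref{conformal} the curvature becomes negative. For small $\kappa$, independent of $\theta$, each $d(x_i,x_j)$ again changes by at most $h$.

\emph{Step 4: the choice of $\theta$.} In the final manifold put $D_{ij}(\theta)=(d(x_i,x_j)-2A)/\lambda$. The sides of the triangles and the exponents $\beta$ depend continuously on $\theta$, while $h,\sigma,\kappa$ are fixed. So $D$ is continuous. By \eqref{almost} and Step 3,
\[
|\theta_{ij}-D_{ij}(\theta)|\le6h/\lambda<\eta .
\]
By Brouwer's theorem, the map $\theta\mapsto\theta-D(\theta)$ has a fixed point in the cube. There all the distances $d(x_i,x_j)$ equal $2A$. It remains to rescale.
\end{proof}

For closed manifolds it is convenient to use the following property of a metric, where $R\ge1$.
\begin{itemize}
\item[$(P_R)$] For every $x$, the map $\exp_x$ is an embedding on the closed ball of radius $4R$, and $|\exp_x^{-1}|^2$ has positive definite Hessian on its image.
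\end{itemize}
On a closed manifold this property is open in the $C^\infty$ topology. It implies $\inj\ge4R$. It also implies $\conv\ge R$, since a shortest path between points of $B(x,R)$ stays in $B(x,2R)$, where $d(x,\cdot)^2$ is convex.

\begin{Prop}\label{closed}
Let $m\ge3$ and $R\ge1$. Every closed manifold $M$ of dimension $n\ge3$ has a metric with property $(P_R)$ and with an equilateral set of $m$ points.
\end{Prop}

\begin{proof}
Let $(X,g)$ and $x_1,\dots,x_m$ be given by Proposition \ref{equilateral}, and let $B_k$ be the closed ball of radius $k$ about $x_1$. Embed $B_5$ smoothly in $M$ and extend its metric to a metric $g_0$ on $M$. On $X$ take a smooth convex function $\chi$ of the distance from $x_1$ which vanishes on $B_2$ and is positive elsewhere. Extend $\chi|_{B_5}$ to a smooth function on $M$ which is positive outside $B_2$. Put $g_T=e^{2T\chi}g_0$ for $T>0$. The points $x_i$ remain equilateral in $g_T$.

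As $T\to\infty$, the $g_T$-distance from $B_3$ to the complement of $B_4$ tends to infinity. So for large $T$, the ball of radius $5R$ about any $x\in B_3$ is isometric to a ball in $(X,e^{2T\chi}g)$. This is a Hadamard manifold by \eqref{conformal}, so $(P_R)$ holds at $x$.

Outside $B_3$ we have $\chi\ge c>0$. For $x\notin B_3$, take $g_0$-normal coordinates at $x$ and dilate them by $e^{T\chi(x)}$. Since $Te^{-cT}\to0$, the metric $g_T$ in these coordinates converges smoothly on compact sets to the Euclidean metric, uniformly in $x$. So for large $T$, property $(P_R)$ holds at these points too.
\end{proof}

\subsection{Retraction onto an equilateral set}\label{generic}

In a complete manifold with $\inj>2$, call a geodesic segment of length $1$ an \emph{edge}. Two edges \emph{continue} each other if they have a common end and make the angle $\pi$ there. An edge has only one continuation at each end. So any finite set of edges splits into open and closed \emph{chains} of successive continuations.

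\begin{Le}\label{independent}
If a finite set of edges contains no closed chain, then the arclength measures $\mu_e$ of its edges are linearly independent.
\end{Le}

\begin{proof}
Suppose that $\sum c_e\mu_e=0$, where the sum is nonempty and all $c_e\ne0$. Some edge $e$ of the sum has an end $v$ at which no edge of the sum continues it. Let $\gamma\colon(-s,s)\to X$ be the unit speed geodesic with $\gamma(0)=v$ and $\gamma([0,s))\subset e$. For small $s$, every other edge of the sum either contains $\gamma$ or meets it at most in $v$. So the values of $\sum c_e\mu_e$ on the two halves of $\gamma$ differ by $c_es\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $m=3n+1$. Take $(X,g)$ with an equilateral set $C$ of $m$ points, from Proposition \ref{equilateral} in case (1) and from Proposition \ref{closed} in case (2).

Choose compactly supported smooth functions $b_1,b_2,\dots$ whose linear span is uniformly dense in $C_0(X)$. For $t\in\U$ put
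\[
u_t=\sum_kt_kb_k,\qquad g_t=e^{2u_t}g,
\]
and let $d_t$ be the distance of $g_t$. Multiplying the $b_k$ by small positive constants, we arrange the following. The derivatives of the $b_k$ of each order are bounded uniformly in $k$, so that $u_t(x)$ is smooth in $(t,x)$. We have $|u_t|\le1/2$. Every $g_t$ has negative curvature in case (1), and property $(P_R)$ in case (2). In case (1) this is possible because it suffices to bound the $2$-jet of each $b_k$ by a suitable fixed positive continuous function on $X$.

All $g_t$ are complete and have $\inj>2$. So $d_t(x,y)$ is smooth in $(t,x,y)$ where $0<d_t(x,y)<2$. Its derivative in $t_k$ is the integral of $b_k$ over the $g_t$-segment from $x$ to $y$. Hence the lengths of finitely many edges have independent differentials in $t$ whenever their arclength measures are independent.

Let $\Phi(t)$ be the list of the numbers $d_t(c,c')-1$ over all pairs of points of $C$. Consider a finite abstract set $V$ and a set $E'$ of more than $n|V|$ pairs from $V\sqcup C$, each pair meeting $V$. For a placement $z\in X^V$, let $\Psi(t,z)$ be the list of the numbers $d_t-1$ over the pairs in $E'$. It is defined where these distances lie in $(0,2)$. Apply Lemma \ref{sard} to these countably many maps, and equip $X$ with the resulting metric $g_t$. Then $C$ is still equilateral, and by Lemma \ref{independent} the following holds.

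\begin{itemize}
\item[$(*)$] Let $V\subset X\setminus C$ be finite. Let $E'$ be a set of edges with both ends in $V\cup C$ and at least one end in $V$. If $E'$ together with the edges of $C$ contains no closed chain, then $|E'|\le n|V|$.
\end{itemize}

Let $V\subset X\setminus C$ be finite and nonempty. Let $E$ be the set of all edges with both ends in $V\cup C$ and at least one end in $V$. A closed chain formed from $E$ and the edges of $C$ is a closed geodesic, so it has at least five edges. No two consecutive ones are edges of $C$, since their far ends are at distance $2$. So it contains at least three edges of $E$. Distinct chains have no edge in common. Removing one edge of $E$ from each closed chain and applying $(*)$, we get $\frac23|E|\le n|V|$. Hence some point of $V$ is at distance $1$ from at most $3n$ points of $V\cup C$.

By induction on $|V|$, there is a map $V\cup C\to C$ which fixes $C$ and takes different values at any two points at distance $1$. Indeed, remove a point with at most $3n$ neighbours, define the map on the rest, and give the removed point a value not used by its neighbours. The space $C^X$ is compact, so there is such a map on all of $X$. Since $C$ is equilateral, this map preserves the distance $1$.
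\end{proof}

\section{Strictly convex normed spaces}

Translation invariance prevents the unit distance graph of a norm from being sparse. As in \cite{Ma,ABS,ABD}, one controls instead the rational dependences among unit vectors.

\subsection{Linear forms avoiding the integers}

\begin{Le}[cf.\ \cite{ABD}]\label{runner}
Let $q_1,\dots,q_s\in\Q^k$ span $\R^k$. Suppose that for each $j\ge0$, every $j$-dimensional linear subspace contains $q_a$ for at most $nj$ indices $a$. Let $\sigma_1,\dots,\sigma_s\in\R$ and $0<\lambda<1/(2n)$. Then there is $\xi\in\R^k$ such that
\[
\dist(\sigma_a+\langle q_a,\xi\rangle,\Z)\ge\lambda\qquad(1\le a\le s).
\]
\end{Le}

\begin{proof}
Fix $\beta$ with $2\lambda<\beta<1/n$. For $w\in[1,\infty)^s$ put
\[
A(w)=\sum_aw_aq_aq_a^{T},\qquad G(w)=\log\det A(w)-\beta\sum_a\log w_a .
\]
Order the vectors by decreasing weight and select a basis greedily. By hypothesis, its $j$-th member has position at most $n(j-1)+1$, and $s\le nk$. So the product of the weights in the basis is at least $(\prod_aw_a)^{1/n}$. Hence $\det A(w)\ge c\,(\prod_aw_a)^{1/n}$, with $c>0$ independent of $w$. It follows that $G$ attains its minimum at some $w$. Its partial derivatives there are nonnegative, which with $A=A(w)$ means
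\[
\tau_a:=w_a\langle A^{-1}q_a,q_a\rangle\ge\beta\qquad(1\le a\le s).
\]

Choose a smooth $1$-periodic function $\mu\ge0$ with mean $1$ such that $\mu>1/\beta$ on $[-\lambda,\lambda]$. Let $\rho$ be a $1$-periodic solution of $\rho''=\mu-1$. Since the $q_a$ are rational, the function $\sum_aw_a\rho(\sigma_a+\langle q_a,\xi\rangle)$ is periodic in each coordinate of $\xi$. So it attains its maximum at some $\xi$. Put $\mu_a=\mu(\sigma_a+\langle q_a,\xi\rangle)$. The Hessian at $\xi$ is
\[
\sum_aw_a\mu_aq_aq_a^{T}-A\le0 .
\]
Thus $w_a\mu_aq_aq_a^{T}\le A$ for each $a$. Evaluating both forms on $A^{-1}q_a$ gives $\mu_a\tau_a\le1$. So $\mu_a\le1/\beta$, which implies the claim.
\end{proof}

\subsection{Construction of the norm}

\begin{proof}[Proof of Theorem \ref{norm}]
Let $m=2n+1$. Gerencs\'er and Harangi \cite{GH} proved that $\R^n$ contains $2^{n-1}+1$ points any three of which form an acute triangle. For $n\ge4$ this number is at least $m$. So there is an acute set $C=\{c_1,\dots,c_m\}$. After a small perturbation its points are linearly independent over $\Q$. Let $W$ be their rational span.

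For $i<j$ put $\ell_{ij}(x)=\langle x,c_i-c_j\rangle/|c_i-c_j|^2$. Acuteness gives $|\ell_{ij}(c_k-c_l)|<1$ unless $\{k,l\}=\{i,j\}$. So for a large integer $p$, the matrix with entries $\ell_{ij}(c_k-c_l)^{2p}$ is close to the identity. For small $\eta>0$ there are therefore $\alpha_{ij}>0$ such that
\[
P(x)=\sum_{i<j}\alpha_{ij}\ell_{ij}(x)^{2p}+\eta|x|^{2p}
\]
equals $1$ at all the differences $c_i-c_j$, $i\ne j$.

Choose even functions $b_1,b_2,\dots$, homogeneous of degree $2p$ and smooth off the origin, whose restrictions span a dense subspace of the even continuous functions on the Euclidean unit sphere. Scale them so that $P_t=P+\sum t_kb_k$ is smooth in $(t,x)\in\U\times(\R^n\setminus\{0\})$ and has positive definite Hessian in $x$. Each $P_t^{1/(2p)}$ is then a norm with a smooth unit sphere of positive curvature. The values of $P_t$ at finitely many pairwise non-proportional vectors have independent differentials in $t$.

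Apply Lemma \ref{sard} with $\Phi(t)=(P_t(c_i-c_j)-1)_{i<j}$ and with all the maps
\[
\Psi(t,v_1,\dots,v_k)=\Big(P_t\Big(w_a+\sum_{b=1}^kq_{ab}v_b\Big)-1\Big)_{a=1}^s ,
\]
where $k\ge0$, $s>nk$, $w_a\in W$ and $q_{ab}\in\Q$. Here $(v_1,\dots,v_k)$ ranges over the open subset of $(\R^n)^k$ on which the arguments of $P_t$ are nonzero. We obtain a norm in which $C$ is equilateral. Call a finite set of its unit vectors \emph{admissible} if it contains no two opposite vectors and no vector $c_i-c_j$. Proportional unit vectors agree up to sign, so our choice of $t$ gives:

\begin{itemize}
\item[$(**)$] An admissible set which has rank $k$ in the rational vector space $\R^n/W$ has at most $nk$ elements.
\end{itemize}

Let $V\supset C$ be a finite subset of $\R^n$. Choose an admissible set $U$ containing, up to sign, every unit vector of $V-V$ other than the $c_i-c_j$. Let $v_1,\dots,v_k\in U$ form a rational basis of its span modulo $W$. Write each $u\in U$ as $w_u+\sum_bq_{ub}v_b$, with $w_u\in W$ and $q_u=(q_{ub})\in\Q^k$. Define a $\Q$-linear map $h\colon W\to\R$ by $h(c_i)=i/m$.

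If $U\ne\emptyset$, then $(**)$ allows us to apply Lemma \ref{runner} to the vectors $q_u$, with $\sigma_u=h(w_u)$ and $\lambda=1/m$. Put $h(v_b)=\xi_b$. In either case, extend $h$ to a $\Q$-linear map on $\R^n$. Then $\dist(h(u),\Z)\ge1/m$ for every unit vector $u\in V-V$, including the vectors $c_i-c_j$.

Send $x\in V$ to the point $c_i$ with $i\equiv\lfloor m\,h(x)\rfloor\pmod m$. This map fixes $C$ and takes different values at any two points of $V$ at distance $1$. By compactness of $C^{\R^n}$ there is such a map on all of $\R^n$. Since $C$ is equilateral, it preserves the distance $1$.
\end{proof}

\end{document}
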